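\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vs}{V^{\mathrm s}}
\newcommand{\Vb}{V^{\mathrm b}}
\newcommand{\Wick}{\mathrm{Wick}}

\begin{document}
\title{Mean field propagation of Wigner measures without energy bounds,\\ up to the inverse-square interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Wigner measures of a many-boson system follow the Hartree flow on $L^2(\R^d)$, with no assumption on the kinetic energy of the states. For $d\ge3$ the pair potential may belong to the critical class $L^{d/2}+L^\infty_0$. It may also be $\lambda|x|^{-2}$, with any mass if $\lambda>0$ and any mass below the blow-up threshold if $\lambda<0$. The main tool is a Kato smoothing estimate for the interacting many-body evolution, uniform in the number of particles. For the inverse-square potential with large mass, we deduce it from the scattering theorem of Ma, Miao, Rosenzweig and Zheng.
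\end{abstract}

\section{Introduction}
When many bosons interact through a weak pair potential, each of them is expected to move in the field created by the average density. The many-body Schr\"odinger equation should then reduce to the Hartree equation. For coherent and factorized initial states this goes back to \cite{Hepp,GV,Spohn}, and singular potentials were studied further in \cite{EY,RS,FKS,KP,CLL}.

Ammari and Nier \cite{AN08,AN11} gave a formulation that needs no preparation of the initial state. A family of states has Wigner measures, which are probability measures on $L^2(\R^d)$, and the question is whether the Hartree flow transports them. In \cite{AN15} they proved this when $V(1-\Delta)^{-1/2}$ is bounded and $(1-\Delta)^{-1/2}V(1-\Delta)^{-1/2}$ is compact, assuming a uniform bound on a positive moment of the kinetic energy. Liard \cite{Liard} and Rouffort \cite{Rouffort} extended the result to interactions defined as quadratic forms, in particular to $V\in L^{d/2}+L_0^\infty$. They assume a bounded kinetic energy per particle. The potential $\lambda|x|^{-2}$ appears in \cite{Liard} with a confining trap and small $|\lambda|$. It also appears in the work of Knowles and Pickl \cite{KP}, for regular condensates whose energy per particle converges to the Hartree energy.

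For singular potentials and infinite energy, the closest result is due to Fr\"ohlich, Knowles and Schwarz \cite{FKS}. They sum the Dyson series by means of Kato smoothing for the free evolution. This requires $V$ itself to be Kato smooth, which limits power singularities to $|x|^{-1}$.

On the other hand, the Hartree equation has a flow on $L^2$ up to the singularity $|x|^{-2}$. At this critical exponent, global well-posedness and scattering for large data were recently proved by Ma, Miao, Rosenzweig and Zheng \cite{MMRZ}. We show that Wigner measures propagate in this whole range, without any energy bound.

\medskip
We use the scaling of \cite{AN15}. Let $\Z=L^2(\R^d)$, $\Hs_n=L^2_s(\R^{dn})$ and $\Hs=\bigoplus_n\Hs_n$. On $\Hs_n$ set
\[
h_n=\sum_{j=1}^n-\Delta_{j}+\eps\sum_{i<j}V(x_i-x_j),\qquad \N=\eps n .
\]
The Hamiltonian of \cite{AN15} is $\eps h$ with $h=\bigoplus_n h_n$, and a normal state evolves as $\varrho(t)=e^{-ith}\varrho\, e^{ith}$. The annihilation and Weyl operators are
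\[
a(g)\Psi=\sqrt{\eps n}\int\overline{g(x_n)}\,\Psi\,dx_n\quad(\Psi\in\Hs_n),\qquad W(\xi)=e^{i(a^*(\xi)+a(\xi))/\sqrt2}.
\]
A family or sequence $(\varrho_\eps)$ \emph{has the Wigner measure} $\mu$, a Borel probability measure on $\Z$, if
\[
\lim_{\eps\to0}\Tr[\varrho_\eps W(\xi)]=\int_\Z e^{i\sqrt2\,\mathrm{Re}\langle\xi,z\rangle}\,d\mu(z)\qquad\text{for all }\xi\in\Z .
\]
The mean field equation is
\begin{equation}\label{hartree}
i\partial_tu=-\Delta u+(V*|u|^2)u .
\end{equation}
The potential is real and even, and satisfies one of the following two assumptions.
\begin{itemize}
\item[(H1)] The set $\{|V|>s\}$ has finite measure for every $s>0$. If $d\ge3$, then $s^{d/2}|\{|V|>s\}|\to0$ as $s\to\infty$. If $d\le2$, then $V\one_{\{|V|>1\}}\in L^p$ for some finite $p\ge1$ with $p>d/2$.
\item[(H2)] $d\ge3$ and $V=\lambda|x|^{-2}$ with $\lambda\neq0$.
\end{itemize}
Assumption (H1) covers $\lambda|x|^{-\gamma}$ for all real $\lambda$ and $0<\gamma<\min(2,d)$. For $d\ge3$ it covers $L^{d/2}+L_0^\infty$, where $L^\infty_0$ denotes the bounded functions vanishing at infinity. It also contains all the Lebesgue and weak Lebesgue classes for which the hypotheses of \cite{AN15} are verified in Appendix~D of that paper.

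Put $M_*=\infty$, except under (H2) with $\lambda<0$, where $M_*=\|Q\|^2/|\lambda|$. Here $Q$ is the ground state of $-\Delta Q+Q=(|x|^{-2}*Q^2)Q$. In Section~\ref{s:dyn} we check that \eqref{hartree} has a global flow $\Phi(t)$ on $\{\|z\|^2<M_*\}$, and that for $M<M_*$ and small $\eps$ the operators $h_n$ with $\eps n\le M$ are self-adjoint.

\begin{thm}\label{main}
Assume (H1) or (H2). Let $(\varrho_\eps)$ be a family of normal states with Wigner measure $\mu_0$. If $M_*=\infty$, suppose that
\begin{equation}\label{tight}
\lim_{M\to\infty}\limsup_{\eps\to0}\Tr[\varrho_\eps\one_{\{\N>M\}}]=0 .
\end{equation}
If $M_*<\infty$, suppose that the states are supported in $\{\N\le M\}$ for some $M<M_*$. Then, for every $t\in\R$, the family $(\varrho_\eps(t))$ has the Wigner measure $\Phi(t)_*\mu_0$.
\end{thm}

Condition \eqref{tight} follows from a bound on any positive moment of $\N$. The measure $\mu_0$ need not charge $H^1$, and part of the mass may escape to spatial infinity or to high frequencies. The energy bound is replaced by the following estimate, which holds for all initial data.

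\begin{thm}\label{smooth}
Assume (H1) or (H2), and let $M<M_*$. Let $I$ be a bounded interval under (H1), and let $I=\R$ under (H2). There are $C,\eps_0>0$ such that
\[
\int_I\big\||V(x_1-x_2)|^{1/2}e^{-ith_n}\Psi\big\|^2\,dt\le C\|\Psi\|^2
\]
for all $\eps\le\eps_0$, $2\le n\le M/\eps$ and $\Psi\in\Hs_n$.
\end{thm}

The proof starts from Duhamel's formula, with particles $1$ and $2$ decoupled from the others. The source then involves the pair $(1,3)$, which by symmetry carries the same information as the pair $(1,2)$. The dispersion of particle $1$ controls the passage from one pair to the other, whatever the remaining particles do. The estimate for overlapping pairs comes from Iorio and O'Carroll \cite{IO}, who used it with the free evolution and a fixed number of particles. Here the remaining particles keep their full interaction, and the estimate closes uniformly in $n$ when the singularity is small.

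For the inverse-square potential with large mass, the same formula gives a linear equation $(1+T)f=f_0$ of Faddeev type. We use the symmetries of the problem to localize the powers of $T$, and then bound them through the mean field limit of a system with two particles fewer. This leads to an induction on the number of particles. The theorem of \cite{MMRZ} is needed only in this large mass case.

\medskip
\noindent\textbf{Outline.} Section~\ref{s:dyn} defines the two dynamics. Section~\ref{s:smooth} proves Theorem~\ref{smooth} under (H1). In Section~\ref{s:deriv}, a smoothing bound is shown to imply propagation, so that Theorem~\ref{main} follows from Theorem~\ref{smooth}. Section~\ref{s:hardy} proves Theorem~\ref{smooth} under (H2). Section~\ref{s:compl} treats reduced density matrices and discusses the limits of the result. The appendix contains a localization lemma for operator norms.

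\section{The quantum and mean field dynamics}\label{s:dyn}
We write $D_j=-i\nabla_j$, $F_{ij}=F(x_i-x_j)$ and $B_M=\{z\in\Z:\|z\|^2\le M\}$. Scalar products are antilinear on the left. We fix an even $\zeta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball.

\subsection{Free estimates}
Set $p=d/2$ if $d\ge3$. We split
\[
V=\Vs+\Vb,\qquad \Vb\in L^\infty,\qquad \Vs=\kappa\sigma G^2,
\]
where $\kappa>0$, $|\sigma(x)|\le1$, and $G\ge0$ is even with
\[
\sup_{s>0}s\,|\{G>s\}|^{1/d}\le1\quad(d\ge3),\qquad \|G\|_{2p}\le1\quad(d\le2).
\]
Under (H1) we take $\Vs=V\one_{\{|V|>R\}}$ with $R$ large, so that $\kappa$ is as small as we wish. Under (H2) we take $\Vb=0$, $\sigma=\operatorname{sign}\lambda$, and $G$ a multiple of $|x|^{-1}$.

Let $Y$ be the Lorentz space $L^{2d/(d-2),2}$ if $d\ge3$, and $L^{2p/(p-1)}$ if $d\le2$. Let $Y'$ be the space with the conjugate exponents, and define $r$ by $\frac1r=\frac12-\frac1{3p}$. The Sobolev, H\"older and Young inequalities, in their Lorentz versions, give $H^1\subset Y$ and
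\begin{equation}\label{young}
\|Gu\|\le C\|u\|_Y,\qquad \|G^2*|u|^2\|_{3p}\le C\|u\|_r^2,\qquad \|(\Vs*(\bar u_1u_2))u_3\|\le C\kappa\prod_i\|u_i\|_r .
\end{equation}
Let $I\ni t_0$ be an interval, with $|I|\le1$ if $d\le2$. By the Strichartz estimates \cite[Theorem 10.1]{KT}, a solution of $i\partial_tu+\Delta u=f_1+f_2$ belongs to $C(I;\Z)$ and satisfies
\begin{equation}\label{strich}
\|u\|_{L^\infty(I;\Z)}+\|u\|_{L^2(I;Y)}+\|u\|_{L^3(I;L^r)}\le C\big(\|u(t_0)\|+\|f_1\|_{L^1(I;\Z)}+\|f_2\|_{L^2(I;Y')}\big).
\end{equation}
Applying this in the variable $x_1-x_2$, we obtain $c_0\ge1$, independent of $I$, such that
\begin{equation}\label{pair}
\|G_{12}e^{it(\Delta_1+\Delta_2)}\Psi\|_{L^2(I)}\le c_0\|\Psi\| .
\end{equation}
This is a smoothing estimate in the sense of Kato \cite{Kato}. Here and below, $L^2(I)$ is the space of square integrable functions of time with values in the relevant Hilbert space. Such estimates are unchanged if $\Psi$ depends on further variables, evolving under any unitary group.

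We also use local smoothing \cite{CS,KPV}. If $\chi$ is bounded with bounded support, then
\begin{equation}\label{local}
\int_\R\|E\,e^{it\Delta}u\|^2dt\le C_\chi\Lambda^{-1}\|u\|^2,\qquad E=\chi(x)\big(1-\zeta(D/\Lambda)\big).
\end{equation}

\subsection{Self-adjoint realization of $h_n$}
Under (H1), $V$ is infinitesimally form bounded by \eqref{young}. Under (H2) with $\lambda>0$, it is nonnegative and form bounded. In both cases $h_n$ is the self-adjoint operator with form domain $\Hs_n\cap H^1$.

Suppose now that $\lambda<0$. Let $k_n>0$ be the best constant in
\[
\sum_j-\Delta_j\ge k_n\sum_{i<j}|x_i-x_j|^{-2}.
\]
By \cite[Section 2.6]{FHLS}, $nk_n$ converges to the infimum of $2\|u\|^2\|\nabla u\|^2/\iint|x-y|^{-2}|u(x)|^2|u(y)|^2$. This infimum is $\|Q\|^2$ (see \cite[Section 2]{MMRZ}). Hence, if $M<M_*$ and $\eps$ is small, then $\eps|\lambda|<k_n$ for all $2\le n\le M/\eps$. The KLMN theorem again defines $h_n$ with form domain $\Hs_n\cap H^1$.

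In all cases the evolution preserves $H^1$. The Duhamel formulas below hold in $H^{-1}$ for $H^1$ data, and the resulting estimates extend to all data by density and Fatou's lemma.

\subsection{The Hartree flow on $L^2$}
For $g$ in the Schwartz space $\Sch$, set
\[
(\tilde v_g\Psi)(y)=\int\overline{g(x)}V(x-y)\Psi(x,y)\,dx,\qquad v_g(z)=\langle z,\tilde v_g(z\otimes z)\rangle=\langle g,(V*|z|^2)z\rangle .
\]

\begin{lem}\label{approx}
We have $\|\tilde v_g\Psi\|\le C(\|g\|_2+\|g\|_\infty)(\|G_{12}\Psi\|+\|\Psi\|)$. Moreover, for each $g\in\Sch$ and $\eta>0$, there are a constant $C_\eta$ and the indicator function $\chi$ of a ball with the following property. For every $\Lambda\ge1$ there is a Hilbert--Schmidt operator $\tilde q:\Z\otimes\Z\to\Z$ such that
\begin{equation}\label{approxeq}
\|(\tilde v_g-\tilde q)\Psi\|\le\eta\big(\|G_{12}\Psi\|+\|\Psi\|\big)+C_\eta\|(1\otimes E)\Psi\|,
\end{equation}
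where $E$ is as in \eqref{local}.
\end{lem}
\begin{proof}
If $V$ is replaced in $\tilde v_g$ by a function $F$ with $|F|\le|V|$, the Cauchy--Schwarz inequality in $x$ gives the bound $\||F|*|g|^2\|_\infty^{1/2}\,\||V_{12}|^{1/2}\Psi\|$. Since $V\one_{\{|V|>1\}}\in L^1$, the first claim follows.

Let $V^R=V\one_{\{1/R<|V|\le R\}}$. Then
\[
\||V-V^R|*|g|^2\|_\infty\le\|g\|_\infty^2\int_{|V|>R}|V|+\|g\|_2^2/R\longrightarrow0,
\]
so we may replace $V$ by $V^R$ for $R$ large. As $V^R\in L^2$, the function $(V^R)^2*|g|^2$ vanishes at infinity. Inserting $\chi(y)$ for a large ball therefore changes the operator by a small amount in norm. Finally write $\chi=K+E$ with $K=\chi\,\zeta(D/\Lambda)$, which is Hilbert--Schmidt. The operator $\tilde q$ with kernel $\overline{g(x)}V^R(x-y)K(y,y')$ is Hilbert--Schmidt and satisfies \eqref{approxeq}.
\end{proof}

A \emph{weak solution} of \eqref{hartree} on a compact interval $I$ is a bounded, weakly continuous $u:I\to\Z$ with $G_{12}(u\otimes u)\in L^2(I)$ and
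\[
i\partial_t\langle g,u\rangle=\langle-\Delta g,u\rangle+v_g(u)\qquad\text{for all }g\in\Sch .
\]

\begin{prop}\label{flow}
(i) A weak solution belongs to $C(I;\Z)\cap L^3(I;L^r)$, has constant norm, and is determined by its value at one time.

(ii) Let $M<M_*$. Every $z\in B_M$ generates a global weak solution $\Phi(t)z$, and
\begin{equation}\label{classical}
\sup_{z\in B_M}\|\Phi(\cdot)z\|_{L^3(I;L^r)}<\infty ,
\end{equation}
for bounded $I$ under (H1) and for $I=\R$ under (H2).

(iii) The map $\Phi(t):B_M\to B_M$ is continuous for the weak topology.
\end{prop}
\begin{proof}
(i) By the Cauchy--Schwarz inequality and \eqref{young},
\[
|\langle\varphi,(\Vs*|u|^2)u\rangle|\le\kappa\|G_{12}\varphi\otimes u\|\,\|G_{12}u\otimes u\|\le C\|\varphi\|_Y\|u\|\,\|G_{12}u\otimes u\| .
\]
The nonlinearity thus lies in $L^2(I;Y')+L^1(I;\Z)$, and \eqref{strich} gives $u\in C(I;\Z)\cap L^3(I;L^r)$. By \eqref{young} the nonlinearity then lies in $L^1(I;\Z)$, and the norm is conserved. For uniqueness, apply \eqref{strich} and the trilinear bound in \eqref{young} to the difference of two solutions, on short intervals where their $L^3L^r$ norms are small.

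(ii) Under (H1), choose the splitting with $\kappa M$ small. By \eqref{young} and \eqref{strich}, the Duhamel map is a contraction in a ball of $C(I;\Z)\cap L^3(I;L^r)$ when $|I|$ is small in terms of $M$ and $\|\Vb\|_\infty$. Conservation of the norm allows iteration.

Under (H2) we use the main theorem of \cite{MMRZ} and the remarks following it: for $M<M_*$, all solutions with data in $B_M$ are global, and their $L^{2(d+2)/d}(\R\times\R^d)$ norms are bounded by a constant depending on $M$. The other Strichartz norms are then bounded by the usual subdivision of time.

In both cases \eqref{strich} bounds $u$ in $L^2(I;Y)$. Since $\|G_{12}u\otimes u\|\le C\|u\|_Y\|u\|$, these solutions are weak solutions.

(iii) Let $z_j\rightharpoonup z$ in $B_M$, let $u_j=\Phi(\cdot)z_j$, and let $I\ni0$ be compact. The functions $G_{12}u_j\otimes u_j$ are bounded in $L^2(I)$, so each sequence $\langle g,u_j\rangle$ is equicontinuous. Along a subsequence, $u_j(t)\rightharpoonup u(t)$ for all $t$, and $G_{12}u\otimes u\in L^2(I)$ by Fatou's lemma. The nonlinearities are bounded in $L^1(I;\Z)$, so \eqref{local} and Duhamel's formula give $\|Eu_j\|_{L^2(I)}\le C_\chi\Lambda^{-1/2}$. Also $\|Eu\|_{L^2(I)}\to0$ as $\Lambda\to\infty$.

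The polynomial $q(z)=\langle z,\tilde q\,z\otimes z\rangle$ is weakly continuous on $B_M$. Letting $j\to\infty$, $\Lambda\to\infty$ and $\eta\to0$ in turn, \eqref{approxeq} shows that $v_g(u_j)\to v_g(u)$ in $L^1(I)$. So $u$ is a weak solution, and $u=\Phi(\cdot)z$ by (i).
\end{proof}

\section{Smoothing estimates uniform in the number of particles}\label{s:smooth}
In this section all particle numbers are at most $M/\eps$, with $M<M_*$. Let $I$ be an interval, with $|I|\le1$ if $d\le2$. Let $\alpha_n,\beta_n\in[0,\infty]$ be the best constants in
\begin{align*}
\|G_{12}e^{-ith_n}\Psi\|_{L^2(I)}&\le\alpha_n\|\Psi\|,&&\Psi\in\Hs_n,\ n\ge2,\\
\|G_{01}e^{it\Delta_0}e^{-ith_n}\Psi\|_{L^2(I)}&\le\beta_n\|\Psi\|,&&\Psi\in\Z\otimes\Hs_n,\ n\ge1 .
\end{align*}
In the second line, $x_0$ is an additional free particle. We set $\alpha_0=\alpha_1=\beta_0=0$, and note that $\beta_1\le c_0$. By unitarity, a bound on one interval gives a bound on every bounded interval.

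\subsection{Overlapping pairs}
On $\mathfrak h_m=\Z\otimes\Z\otimes\Hs_m$ consider
\[
U(t)=e^{it(\Delta_1+\Delta_2)}e^{-ith_m},
\]
where $h_m$ acts on $x_3,\dots,x_{m+2}$. Let $S$ be the symmetrizer in these last $m$ variables. For functions of $s\in I$, set
\[
\Gamma f(t)=G_{12}\int_{s<t}U(t-s)\,S\,G_{13}f(s)\,ds,\qquad \Gamma^0f(t)=G_{12}\int_{s<t}U(t-s)\,G_{12}f(s)\,ds .
\]
In $\Gamma$ the function $f$ takes values in $L^2(\R^{d(m+2)})$, and in $\Gamma^0$ it takes values in $\mathfrak h_m$. Both integrals define elements of $\mathfrak h_m$, by duality from the definition of $\beta_m$ (assumed finite) and from \eqref{pair}.

For $d\ge3$, let $G_k=G\one_{\{2^{-k-1}<G\le2^{-k}\}}$ for $k\in\mathbb Z$. Let $\Gamma_{kl}$ be defined as $\Gamma$, with $G_k$ on the left and $G_l$ on the right.

\begin{lem}\label{cross}
There is $C_1$, depending only on $d$ and $p$, such that the operator norms on $L^2(I)$ satisfy
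\[
\|\Gamma\|\le C_1(1+\beta_m)^{1/2},\qquad\|\Gamma^0\|\le C_1 .
\]
If $d\ge3$, then also $\|\Gamma_{kl}\|\le C_1(1+\beta_m)^{1/2}\,2^{-|k-l|/8}$.
\end{lem}
\begin{proof}
For multiplication operators $F,F'$ we have
\begin{equation}\label{commute}
F_{12}\,U(\tau)\,S\,F'_{13}=e^{-i\tau h_m}S\,\big[F_{12}\,e^{i\tau\Delta_1}F'_{13}\big]\,e^{i\tau\Delta_2}.
\end{equation}
Inside the bracket, all variables except $x_1$ are parameters. If $d\le2$, the dispersive estimate from $Y'$ to $Y$ bounds the kernel of $\Gamma$ by $C|\tau|^{-d/(2p)}$. This is integrable on $(0,1)$, which proves the bound on $\Gamma$.

Let $d\ge3$. We adapt the endpoint argument of \cite{KT}. Since $\|G_k\|_\infty\le2^{-k}$ and $\|G_k\|_2\le C2^{k(d/2-1)}$, formula \eqref{commute} bounds the kernel of $\Gamma_{kl}$ by
\begin{equation}\label{kernel}
\min\big(2^{-k-l},\ C\,2^{(k+l)(d/2-1)}|\tau|^{-d/2}\big).
\end{equation}
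Integration in $\tau$ gives $\|\Gamma_{kl}\|\le C$.

Now split the time integral at $t-s=\delta:=2^{k+l+|k-l|/2}$. By \eqref{kernel} and $d\ge3$, the part $t-s\ge\delta$ has norm at most $C2^{-|k-l|/4}$. If $k\ge l$, the other part is bounded at time $t$ by $2^{-k}\beta_m\|f\|_{L^2(I\cap(t-\delta,t))}$. Its operator norm is therefore at most
\[
2^{-k}\beta_m\delta^{1/2}=\beta_m2^{-|k-l|/4}.
\]
If $k<l$, the same argument applies to the adjoint, with $c_0$ in place of $\beta_m$. Hence $\|\Gamma_{kl}\|\le C(1+\beta_m)2^{-|k-l|/4}$. The geometric mean of the two bounds is the claimed estimate. The $G_k$ have disjoint supports, so Schur's test gives the bound on $\Gamma$.

For $\Gamma^0$, the same kernel bounds follow from dispersion in the variable $x_1-x_2$, and \eqref{pair} applies on both sides.
\end{proof}

\subsection{The recursion}
Let $\Pi_{ij}$ exchange $x_i$ and $x_j$. Let $I=[0,t_0]$, $n=m+2$ and $\Psi\in\Hs_n\cap H^1$. Put $\Psi_t=e^{-ith_n}\Psi$ and $f=G_{12}\Psi_t$, which belongs to $L^2(I)$. By symmetry,
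\begin{equation}\label{duhamel}
\Psi_t=U(t)\Psi-i\int_0^tU(t-s)\big[\eps m(1+\Pi_{12})SV_{13}+\eps V_{12}\big]\Psi_s\,ds,
\end{equation}
and $G_{13}\Psi_s=\Pi_{23}f(s)$. Multiply by $G_{12}$. We use Lemma~\ref{cross} for $\Vs$, and \eqref{pair} with Minkowski's inequality for $\Vb$. This gives
\begin{equation}\label{reca}
\|f\|_{L^2(I)}\le c_0\big(1+2M\|\Vb\|_\infty|I|\big)\|\Psi\|+2C_1M\kappa(1+\beta_{n-2})^{1/2}\|f\|_{L^2(I)} .
\end{equation}

Next let $\Psi_t=e^{it\Delta_0}e^{-ith_n}\Psi$ with $\Psi\in\Z\otimes\Hs_n$ and $n\ge2$. Decouple particle $1$ by setting $U'(t)=e^{it(\Delta_0+\Delta_1)}e^{-ith_{n-1}}$, and let $S'$ symmetrize $x_2,\dots,x_n$. Then
\begin{equation}\label{duhamel2}
\Psi_t=U'(t-t')\Psi_{t'}-i\eps(n-1)\int_{t'}^tU'(t-s)S'V_{12}\Psi_s\,ds .
\end{equation}
We have $\|G_{12}\Psi_t\|_{L^2(I)}\le\alpha_n\|\Psi\|$. Lemma~\ref{cross}, applied to the pairs $(1,0)$ and $(1,2)$, yields
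\begin{equation}\label{recb}
\beta_n\le c_0\big(1+M\|\Vb\|_\infty|I|\big)+C_1M\kappa(1+\beta_{n-1})^{1/2}\alpha_n .
\end{equation}

\begin{prop}\label{small}
(i) If $2M\|\Vb\|_\infty|I|\le1$ and $4C_1M\kappa(1+4c_0)^{1/2}\le1$, then $\alpha_n,\beta_n\le4c_0$ for all $n\le M/\eps$.

(ii) If $\alpha_n\le L$ for all $n\le m$, then $\beta_n\le L'$ for all $n\le m$, where $L'$ does not depend on $m$ or $\eps$.

Under (H2), both statements hold with $I=\R$.
\end{prop}
\begin{proof}
For (i), argue by induction on $n$. If $\beta_{n-2},\beta_{n-1}\le4c_0$, the last term of \eqref{reca} can be absorbed, and $\alpha_n\le4c_0$. Then \eqref{recb} gives $\beta_n\le4c_0$.

For (ii), \eqref{recb} reads $\beta_n\le C+C(1+\beta_{n-1})^{1/2}$. Choose $L'\ge c_0$ with $C+C(1+L')^{1/2}\le L'$.

Under (H2) no constant depends on $I$, and we let $|I|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth} under (H1)]
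Choose the splitting so that $\kappa$ is small, and then $|I|$ small, as required in Proposition~\ref{small}(i). Use $|V|\le\kappa G^2+\|\Vb\|_\infty$, and cover the given interval by finitely many short ones.
\end{proof}

\subsection{Local compactness in time average}
\begin{lem}\label{compact}
Assume that $\alpha_n\le L$ on $[0,1]$ for all $n\le m$. Let $I$ be bounded, and let $\chi$ be bounded with bounded support. Let $\mathcal E$ be either of the operators
\[
\chi(x_1)\big(1-\zeta(D_1/\Lambda)\big),\qquad\chi(x_0-x_1)\big(1-\zeta((D_0-D_1)/\Lambda)\big),\qquad\Lambda\ge1 .
\]
Then, for $1\le n\le m$ and $\Psi\in\Z\otimes\Hs_n$,
\[
\|\mathcal E\,e^{it\Delta_0}e^{-ith_n}\Psi\|_{L^2(I)}\le C\Lambda^{-1/4}\|\Psi\|,
\]
with $C$ independent of $n,m,\eps$ and $\Lambda$.
\end{lem}
\begin{proof}
Let $\|\Psi\|=1$. Cut $I$ into $\lceil\Lambda^{1/2}\rceil$ intervals $J$ of equal length $\delta$. On each $J$ use \eqref{duhamel2}, with $t'$ the left endpoint. By \eqref{local}, the first term contributes at most $C\Lambda^{-1}$ to $\int_J\|\mathcal E\Psi_t\|^2dt$. By duality and Proposition~\ref{small}(ii), the integral term has norm at most $C(\|G_{12}\Psi_s\|_{L^2(J)}+\delta)$ for $t\in J$. Summing over $J$ gives
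\[
\int_I\|\mathcal E\Psi_t\|^2dt\le C\Lambda^{-1/2}+C\delta\big(\|G_{12}\Psi_s\|^2_{L^2(I)}+\delta\big)\le C\Lambda^{-1/2}.\qedhere
\]
\end{proof}

\section{From smoothing to the mean field dynamics}\label{s:deriv}
\subsection{Wigner measures and superposition}
A polynomial $b(z)=\langle z^{\otimes l},\tilde bz^{\otimes k}\rangle$ has a Wick quantization $b^{\Wick}$. On $\Hs_n$ with $n\ge k$, it is $\tilde b\otimes1$ followed by symmetrization, multiplied by $\eps^{(k+l)/2}\sqrt{n!\,(n-k+l)!}/(n-k)!$. We use the following facts about sequences of states supported in $\{\N\le M\}$.
\begin{itemize}
\item[(W1)] Some subsequence has a Wigner measure $\mu$. Along it, $\Tr[\varrho_\eps b^{\Wick}]\to\int b\,d\mu$ whenever $\tilde b$ is compact \cite[Theorem 6.2, Corollary 6.14]{AN08}. Testing with $\|Pz\|^{2k}$, for projections $P$ of finite rank, shows that $\mu$ is carried by $B_M$.
\item[(W2)] For bounded kernels, $b_1^{\Wick}b_2^{\Wick}-(b_1b_2)^{\Wick}$ is $O(\eps)$ in norm on $\{\N\le M\}$ \cite[Appendix B]{AN15}.
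\item[(W3)] If two such sequences have Wigner measures $\mu$ and $\mu'$, then $\|\mu-\mu'\|_{\rm TV}\le\liminf\|\varrho_\eps-\varrho'_\eps\|_1$ \cite[Proposition 2.10]{AN11}.
\end{itemize}

We also need the superposition principle of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}. Let $(\nu_t)$ be probability measures on $\R^\infty$, indexed by a bounded open interval and continuous against smooth cylindrical functions. Suppose they solve the continuity equation, tested on these functions, for a Borel field $c$ whose components all lie in $L^1(d\nu_t\,dt)$. Then $(\nu_t)$ are the time marginals of a probability measure on continuous paths, carried by coordinatewise absolutely continuous solutions of $\dot\gamma=c(\gamma)$.

\subsection{Propagation under a smoothing bound}
The next proof follows the measure transportation strategy of \cite{AN15,AL,Rouffort}, with the estimates of Section~\ref{s:smooth} in place of energy bounds. We write $a_t(g)=e^{ith}a(g)e^{-ith}$.

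\begin{prop}\label{cond}
Let $M<M_*$, $\eps_j\to0$ and $\eps_jm_j\le M$. Assume that, for $\eps=\eps_j$, we have $\alpha_n\le L$ on $[0,1]$ for all $n\le m_j$, with $L$ independent of $j$. Then, on $\bigoplus_{n\le m_j}\Hs_n$,
\begin{equation}\label{holder}
\|a_t(g)-a_s(g)\|\le C\big(\|g\|_{H^2}+\|g\|_\infty\big)|t-s|^{1/2}\qquad(g\in\Sch,\ |t-s|\le1).
\end{equation}
If states $\varrho_j$ on this space have the Wigner measure $\mu_0$, then the states $\varrho_j(t)$ have the Wigner measure $\Phi(t)_*\mu_0$ for every $t$.
\end{prop}
\begin{proof}
\emph{Step 1: the Heisenberg equation.} Let $\mathcal D=\bigoplus_{n\le m_j}(\Hs_n\cap H^1)$. The operators $a(g)$ and $e^{-ith}$ preserve $\mathcal D$. Comparing the quadratic forms of $h_n$ and $h_{n-1}$ gives
\begin{equation}\label{heis}
i\partial_ta_t(g)\Psi=e^{ith}\big(a(-\Delta g)+v_g^{\Wick}\big)e^{-ith}\Psi,\qquad\Psi\in\mathcal D .
\end{equation}
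Below, $\|G_{12}\Psi\|$ and $\|E_1\Psi\|$ are computed sector by sector, omitting sectors with too few particles. Here $E_1$ is $E$ acting on $x_1$. Lemma~\ref{approx} gives
\[
\|v_g^{\Wick}\Psi\|\le C(\|g\|_2+\|g\|_\infty)(\|G_{12}\Psi\|+\|\Psi\|),
\]
so \eqref{holder} follows by integration. It also gives
\begin{equation}\label{qerr}
\|(v_g^{\Wick}-q^{\Wick})\Psi\|\le M^{3/2}\big[\eta(\|G_{12}\Psi\|+\|\Psi\|)+C_\eta\|E_1\Psi\|\big].
\end{equation}
Replacing $\Psi$ by $a(g')\Psi$ multiplies each of the three norms on the right by at most $M^{1/2}\|g'\|$, since $a(g')$ integrates out the last variable.

\emph{Step 2: extraction.} Up to an error $1/j$ in trace norm, we may assume that $\varrho_j$ has finite rank and range in $\mathcal D$. Let $(e_i)$ be the Hermite basis, and let $P$ be a monomial in the variables $\langle e_i,z\rangle$ and their conjugates. By \eqref{holder}, the bounded functions $t\mapsto\Tr[\varrho_j(t)P^{\Wick}]$ are equicontinuous. From any subsequence we can extract a further one along which they all converge locally uniformly.

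A measure on $B_M$ is determined by its moments. By (W1), along this subsequence $\varrho_j(t)$ therefore has a Wigner measure $\mu_t$ for every $t$, and $\mu_t$ is continuous against cylindrical functions. It suffices to prove $\mu_t=\Phi(t)_*\mu_0$.

Apply (W1) to $\|\Pi\min(G_{12},R)\,z\otimes z\|^2$, where $\Pi$ is a projection of finite rank. Let $\Pi\uparrow1$ and $R\to\infty$, and use Fatou's lemma in time. For bounded $I$ we obtain
\begin{equation}\label{apriori}
\int_I\int\|G_{12}z\otimes z\|^2\,d\mu_t(z)\,dt\le M^2\sup_j\max_{n\le m_j}\alpha_n(I)^2<\infty .
\end{equation}

\emph{Step 3: the Liouville equation.} Define a vector field $c$ through its coordinates,
\[
\langle e_i,c(z)\rangle=-i\langle-\Delta e_i,z\rangle-iv_{e_i}(z),
\]
on the Borel set where $\|G_{12}z\otimes z\|<\infty$, and set $c=0$ elsewhere. By \eqref{apriori}, its components lie in $L^1(d\mu_t\,dt)$ on bounded intervals. We claim that
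\begin{equation}\label{liouville}
\int P\,d\mu_t-\int P\,d\mu_0=\int_0^t\int dP(z)\cdot c(z)\,d\mu_s(z)\,ds .
\end{equation}

The quantity $\Tr[\varrho_j(t)P^{\Wick}]$ is a convex combination of scalar products of two vectors of the form $a_t(g_1)\cdots a_t(g_k)\Psi$. Differentiate with \eqref{heis} and the Leibniz rule, and replace each $v_g$ by its approximation $q$. By \eqref{qerr}, the observation after it, the bound on $\alpha_n$ and Lemma~\ref{compact}, the error integrated in time is at most $C\eta+C'_\eta\Lambda^{-1/4}$, uniformly in $j$.

The remaining terms are products of Wick polynomials with compact kernels. By (W1), (W2) and dominated convergence, they converge to the right side of \eqref{liouville} with $q$ in place of $v_g$. By \eqref{approxeq} and \eqref{apriori}, restoring $v_g$ costs at most $C\eta+C'_\eta|\int_0^t\int\|Ez\|\,d\mu_s\,ds|$. Letting $\Lambda\to\infty$ and then $\eta\to0$ proves \eqref{liouville}. Polynomial approximation in $C^1$ on compact sets extends it to smooth cylindrical functions.

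\emph{Step 4: characteristics.} The real and imaginary parts of the coordinates identify $B_M$, with its weak topology, with a compact subset of $\R^\infty$. The superposition principle gives a measure on paths $u$ with marginals $\mu_t$, on any bounded open interval containing $0$.

Almost every path lies in $B_M$ at rational times, hence at all times, and is weakly continuous. By \eqref{apriori}, almost every path has $G_{12}u\otimes u\in L^2$. It satisfies \eqref{hartree} tested against each $e_i$. Since the $e_i$ span a dense subspace of $\Sch$, the first bound of Lemma~\ref{approx} shows that it is a weak solution. Proposition~\ref{flow} gives $u(t)=\Phi(t)u(0)$, and so $\mu_t=\Phi(t)_*\mu_0$.
\end{proof}

\subsection{General data}
\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{smooth}]
For states supported in $\{\N\le M\}$ with $M<M_*$, apply Proposition~\ref{cond} to any sequence $\eps_j\to0$, with $m_j=\lfloor M/\eps_j\rfloor$.

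Now let $M_*=\infty$, and let $\delta_M$ denote the upper limit in \eqref{tight}. For large integers $M$, let $\varrho^M_\eps$ be the normalized compression of $\varrho_\eps$ to $\{\N\le M\}$. Then
\[
\limsup_{\eps\to0}\|\varrho_\eps(t)-\varrho^M_\eps(t)\|_1\le2\delta_M^{1/2}\qquad\text{for all }t .
\]
From any sequence $\eps_j\to0$, extract a subsequence along which every $(\varrho^M_{\eps_j})$ has a Wigner measure $\mu^M$. By (W3), $(\mu^M)$ is a Cauchy sequence in total variation. Its limit has the same characteristic function as $\mu_0$, so it is $\mu_0$. By the first case,
\[
\limsup_j\Big|\Tr[\varrho_{\eps_j}(t)W(\xi)]-\int e^{i\sqrt2\,\mathrm{Re}\langle\xi,\Phi(t)z\rangle}d\mu_0\Big|\le2\delta_M^{1/2}+\|\mu^M-\mu_0\|_{\rm TV}.
\]
The right side tends to $0$ as $M\to\infty$.
\end{proof}

\section{The inverse-square potential with large mass}\label{s:hardy}
In this section (H2) holds, $M<M_*$, and $\alpha_n,\beta_n$ refer to $I=\R$. For an operator $A$ on $\Z\otimes\Z$, let $A_{ij}$ denote $A$ acting on $(x_i,x_j)$. Let $T[A]$ be the operator on $L^2(\R;\mathfrak h_m)$ with kernel
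\begin{equation}\label{TA}
\one_{\{s<t\}}\,i\sigma\kappa\,\eps m\,(1+\Pi_{12})\,A_{12}\,U(t-s)\,S\,A^*_{13}\,\Pi_{23},
\end{equation}
and let $T_I[A]=\one_IT[A]\one_I$. We write $T=T[G_{12}]=i\sigma\kappa\eps m(1+\Pi_{12})\Gamma\Pi_{23}$ and $T_I=\one_IT\one_I$. With this notation, \eqref{duhamel} becomes
\begin{equation}\label{faddeev}
(1+T_I)f=G_{12}U(t)\Psi-i\sigma\kappa\eps\,\Gamma^0f\qquad\text{on }I=[0,t_0].
\end{equation}

\begin{prop}\label{powers}
There is $C_2\ge1$, depending only on $d,\lambda,M$, with the following property. Let $\eps_j\to0$ and $1\le m_j\le M/\eps_j$. Assume that $\alpha_n\le L$ for $\eps=\eps_j$ and all $n\le m_j$, for some $L$ independent of $j$. Then the operators $T$ associated with $(\eps_j,m_j)$ satisfy
\[
\limsup_{j\to\infty}\|T^k\|\le C_2\,2^{-k}\qquad\text{for every }k\ge1 .
\]
\end{prop}

The point is that $C_2$ does not depend on $L$. We first show how this closes the induction.

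\begin{proof}[Proof of Theorem~\ref{smooth} under (H2)]
Set $L=12C_2c_0$. We claim that $\alpha_n\le L$ for all $n\le M/\eps$ when $\eps$ is small. Otherwise there is a sequence $\eps_j\to0$ for which this fails. Let $n_j$ be the least $n$ with $\alpha_n>L$. Proposition~\ref{small}(i), with $2\eps_j$ in place of $M$, shows that $n_j\ge3$ for large $j$. So Proposition~\ref{powers} applies with $m_j=n_j-2$.

Fix $k$ with $C_22^{-k}<1/2$. For large $j$ we have $\|T^k\|\le1/2$ and $\sum_{l<k}\|T^l\|\le3C_2$. Since $T$ is causal, $T_I^l=\one_IT^l\one_I$. The identity
\[
(1+T_I)\sum_{l<k}(-T_I)^l=1-(-T_I)^k
\]
then gives $\|(1+T_I)^{-1}\|\le6C_2$ for every $I$. By \eqref{faddeev}, \eqref{pair} and Lemma~\ref{cross},
\[
\|f\|_{L^2(I)}\le6C_2\big(c_0\|\Psi\|+C_1\kappa\eps_j\|f\|_{L^2(I)}\big).
\]
For large $j$ this gives $\|f\|_{L^2(I)}\le L\|\Psi\|$, for all $I$. Hence $\alpha_{n_j}\le L$, a contradiction.
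\end{proof}

Proposition~\ref{powers} follows by combining Lemmas~\ref{reduce}, \ref{limit} and \ref{volterra} below. We work under its hypotheses and omit the index $j$. By Proposition~\ref{small}(ii), $\beta_m$ is bounded uniformly in $j$. So is $\|T\|$, by Lemma~\ref{cross}.

\subsection{Reduction to a compact weight}
\begin{lem}\label{reduce}
For all $k\ge1$ and $\eta>0$ there are a bounded interval $I$ and a compact operator
\begin{equation}\label{formA}
A=B\,G_{12}\,\zeta\big((D_1-D_2)/\Lambda\big),\qquad\|B\|\le1,
\end{equation}
on $\Z\otimes\Z$, both independent of $j$, such that $\|T^k\|\le\|T_I[A]^k\|+\eta$ for all $j$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{loc} of the appendix four times, to localize scale, time, momentum and position. Each time, a symmetry makes the localized operators $P_aTP_a$ unitarily equivalent for all centres $a$, so that we may take $a=0$. Each of the five steps costs at most $\eta/5$, and all estimates are uniform in $j$.

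Two consequences of \eqref{TA} will be used repeatedly. First, $B\,T[A]B^*=T[BA]$ if $B$ acts on $(x_1,x_2)$ and commutes with $\Pi_{12}$. Second, for bounded $I$,
\begin{equation}\label{lip}
\|T_I[A]-T_I[A']\|\le C|I|(\|A\|+\|A'\|)\|A-A'\| .
\end{equation}

\emph{Step 1: scale.} Let $X=\log|x_1-x_2|$. On the support of $G_l(x_1-x_2)$, the quantity $X-l\log2$ is bounded uniformly in $l$. Conjugation by $e^{i\theta X}$ therefore changes the block of $T$ containing $\Gamma_{ll'}$ by at most $C|\theta|(1+|l-l'|)\|\Gamma_{ll'}\|$. By Lemma~\ref{cross} and Schur's test,
\[
\|e^{i\theta X}Te^{-i\theta X}-T\|\le C|\theta| .
\]
The unitary dilations $f\mapsto b^{1+(m+2)d/2}f(b^2t,bx)$ commute with $T$ and translate $X$. Lemma~\ref{loc}, with a sharp cutoff, replaces $T$ by $T[w_{12}]$. Here $w=G\one_{\{|\log|x||\le\rho\}}$ is bounded and compactly supported.

\emph{Step 2: time.} Let $X=t$. By \eqref{commute}, the kernel of $T[w_{12}]$ has norm at most $C\min(1,|t-s|^{-d/2})$, which is integrable in $t-s$. Conjugation by $e^{i\theta t}$ multiplies this kernel by $e^{i\theta(t-s)}$, so the hypothesis of Lemma~\ref{loc} holds. Using time translations, we may replace $T[w_{12}]$ by $T_I[w_{12}]$ with $I$ bounded.

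\emph{Step 3: relative momentum.} Let $K=w_{12}\,\zeta((D_1-D_2)/\Lambda)$. Replacing the left factor $w_{12}$ in \eqref{TA} by $K$ costs $O(\Lambda^{-1/2})$, by \eqref{local} in the relative variable and Minkowski's inequality. Replacing the right factor $w_{13}$ by $K^*_{13}$ costs $O(\Lambda^{-1/4})$, by the dual of Lemma~\ref{compact} for the pair $(1,3)$. Fix $\Lambda$ large, and pass to $T_I[K]$.

The operator $K$ acts only on the relative variable $x_1-x_2$, and it is compact in that variable. Hence, in norm as $\theta\to0$,
\begin{equation}\label{Kcomp}
Ke^{-i\theta\cdot(D_1-D_2)}\to K,\qquad Ke^{-i\theta\cdot(x_1-x_2)}\to K .
\end{equation}

\emph{Step 4: total momentum of the pair.} Let $X=D_1+D_2$. Then
\[
e^{i\theta\cdot X}K=Ke^{-i\theta\cdot(D_1-D_2)}e^{2i\theta\cdot D_1}.
\]
The last factor commutes with $U$ and $S$, so it cancels against its adjoint in \eqref{TA}. By \eqref{lip} and \eqref{Kcomp}, Lemma~\ref{loc} applies. The Galilean boosts
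\[
f\mapsto e^{i(v\cdot\sum_lx_l-(m+2)|v|^2t)}f(t,x_1-2vt,\dots,x_{m+2}-2vt)
\]
commute with $T_I[K]$ and translate $X$ by $2v$. Using the cutoff $\zeta$, we pass to $T_I[K']$ with $K'=\zeta((D_1+D_2)/\rho')K$.

\emph{Step 5: position of the pair.} Let $X=x_1+x_2$. Since $\zeta$ is Lipschitz, \eqref{Kcomp} gives
\[
e^{i\theta\cdot X}K'=\zeta\big((D_1+D_2-2\theta)/\rho'\big)Ke^{-i\theta\cdot(x_1-x_2)}e^{2i\theta\cdot x_1}=(K'+o(1))\,e^{2i\theta\cdot x_1}
\]
in norm. Moreover,
\[
e^{2i\theta\cdot x_1}U(\tau)e^{-2i\theta\cdot x_1}=e^{4i\tau(\theta\cdot D_1-|\theta|^2)}U(\tau).
\]
The two momentum cutoffs in $K'$ imply $K'=K'\one_{\{|D_1|\le C\}}$. Since $|\tau|\le|I|$, it follows that $T_I[K'e^{2i\theta\cdot x_1}]-T_I[K']=O(|\theta|)$. So Lemma~\ref{loc} applies again, with simultaneous translations of all particles as the symmetry.

We arrive at $T_I[A]$ with $A=\zeta((x_1+x_2)/\rho'')K'$. This operator has the form \eqref{formA}. It is the tensor product of a Hilbert--Schmidt operator in $x_1+x_2$ and one in $x_1-x_2$, so it is compact.
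\end{proof}

\subsection{The limit operator}
For $z\in B_M$ put $u(s)=\Phi(s)z$. Let $T^z_I[A]$ be the operator on $L^2(I;\Z\otimes\Z)$ with kernel
\[
\one_{\{s<t\}}\,i\sigma\kappa\,(1+\Pi_{12})\,A\,e^{i(t-s)(\Delta_1+\Delta_2)}\big(1\otimes|u(s)\rangle\langle u(s)|\big)A^* .
\]

\begin{lem}\label{limit}
If $A$ is compact and $I$ is bounded, then $\limsup_j\|T_I[A]^k\|\le\sup_{z\in B_M}\|T_I^z[A]^k\|$.
\end{lem}
\begin{proof}
\emph{Step 1: propagation in operator norm.} Let $\mathfrak A$ be the $C^*$-algebra of bounded sequences of operators on $\Hs_{m_j}$, modulo sequences tending to zero in norm. Let $\mathfrak C$ be the algebra of weakly continuous functions on $B_M$ that are invariant under $z\mapsto e^{i\theta}z$. By the Stone--Weierstrass theorem, the polynomials in the functions $\langle z,bz\rangle$, with $b$ of finite rank, are dense in $\mathfrak C$.

For such a polynomial $P$, let $\pi(P)$ be the class of $(P^{\Wick})_j$. By (W2), $\pi$ is a $*$-homomorphism. If $P$ is real, test $P^{\Wick}$ on unit vectors that almost attain its norm. Then (W1) gives $\|\pi(P)\|\le\sup_{B_M}|P|$. The $C^*$-identity extends this bound to all $P$, so $\pi$ extends to a $*$-homomorphism $\mathfrak C\to\mathfrak A$. By approximation, along any subsequence of states with Wigner measure $\mu$, the expectations of a representative of $\pi(\Theta)$ converge to $\int\Theta\,d\mu$.

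Let $b$ be self-adjoint of finite rank, and let $\Theta(z)=\langle\Phi(s)z,b\,\Phi(s)z\rangle$. By Proposition~\ref{flow}(iii), $\Theta\in\mathfrak C$. We claim that
\begin{equation}\label{egorov}
\pi(\Theta)\ \text{ is the class of }\ \big(e^{ish_m}\langle z,bz\rangle^{\Wick}e^{-ish_m}\big)_j .
\end{equation}
Indeed, subtract a self-adjoint representative of $\pi(\Theta)$ from the sequence on the right. By Proposition~\ref{cond}, the expectations of the difference tend to zero along every subsequence of states that has a Wigner measure. By (W1), they tend to zero for every sequence of states. The difference is self-adjoint, so it tends to zero in norm. By linearity, \eqref{egorov} holds for every $b$ of finite rank.

\emph{Step 2: finite matrices.} Both $T_I[A]$ and $T_I^z[A]$ are norm continuous in $A$, uniformly in $j$ and $z$. We may thus assume that $A$ and $A^*$ have their ranges in $F\otimes F$, with $F\subset\Sch$ of finite dimension.

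Conjugate $T_I[A]$ by the unitary map $f(t)\mapsto e^{ith_m}f(t)$, and put $\tau=t-s$. For $g_1,\dots,g_4\in F$ and $\psi\in\Hs_m$, the definitions give
\[
\eps m\,\langle g_1\otimes g_2|_{12}\,e^{i\tau(\Delta_1+\Delta_2)}S\big[g_3(x_1)g_4(x_3)\psi(x_2,x_4,\dots)\big]=\langle g_1,e^{i\tau\Delta}g_3\rangle\,a^*(g_4)a(e^{-i\tau\Delta}g_2)\psi .
\]
The conjugated kernel is therefore a finite matrix. For $s<t$, its entries are fixed linear combinations of the operators
\[
\langle g_1,e^{i\tau\Delta}g_3\rangle\,a_s(g_4)^*\,a_s(e^{-i\tau\Delta}g_2).
\]
The entries of the kernel of $T^z_I[A]$ are the same combinations of the numbers
\[
\langle g_1,e^{i\tau\Delta}g_3\rangle\,\langle u(s),g_4\rangle\,\langle e^{-i\tau\Delta}g_2,u(s)\rangle .
\]
The operators are bounded and norm equicontinuous in $(t,s)$, uniformly in $j$, by \eqref{holder}. The numbers are bounded and equicontinuous uniformly in $z$, by the proof of Proposition~\ref{flow}(iii).

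Divide $I$ into equal small cells. On each product of two cells lying in $\{s<t\}$, replace the kernel by its value at the centre, and elsewhere replace it by $0$. This changes both operators by an arbitrarily small amount in norm, uniformly in $j$ and $z$. The new operators are given by matrices $\mathbf M_j$ and $\mathbf M(z)$ of a fixed finite size. By \eqref{egorov}, the class of $(\mathbf M_j)_j$ is obtained by applying $\pi$ to the entries of $\mathbf M(\cdot)$. A $*$-homomorphism is contractive on matrix algebras, so
\[
\limsup_j\|\mathbf M_j^k\|\le\sup_{z\in B_M}\|\mathbf M(z)^k\| .
\]
Letting the size of the cells tend to zero finishes the proof.
\end{proof}

\subsection{The classical bound}
\begin{lem}\label{volterra}
There is $C_2\ge1$, depending only on $d,\lambda,M$, such that $\|T_I^z[A]^k\|\le C_22^{-k}$ for all $k\ge1$, $z\in B_M$, all intervals $I$ and all $A$ of the form \eqref{formA}.
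\end{lem}
\begin{proof}
The operator $\zeta((D_1-D_2)/\Lambda)$ is an average of the translations $\psi(x,y)\mapsto\psi(x+v,y-v)$. The averaging measure $\nu$ has total variation independent of $\Lambda$. For $\psi\in\Z\otimes\Z$ we have $(1\otimes|u\rangle\langle u|)A^*\psi=\varphi\otimes u$, where by the Cauchy--Schwarz inequality
\[
|\varphi(x)|\le\int(G^2*|u|^2)^{1/2}(x+2v)\,\|(B^*\psi)(x+v,\cdot)\|\,d|\nu|(v).
\]
Define $\gamma$ by $\frac1{\gamma'}=\frac12+\frac1{3d}$. By \eqref{young}, $\|\varphi\|_{\gamma'}\le C\|u\|_r\|\psi\|$.

The pair $(6,\gamma)$ is Strichartz admissible. The dual Strichartz estimate in $x_1$, with values in $L^2(dx_2)$, shows that $f\mapsto\int e^{-is(\Delta_1+\Delta_2)}f(s)\,ds$ is bounded from $L^{6/5}(\R;L^{\gamma'}(\R^d;\Z))$ to $\Z\otimes\Z$. By \eqref{pair}, the map $\psi\mapsto Ae^{it(\Delta_1+\Delta_2)}\psi$ has norm at most $c_0$ into $L^2(\R)$. Since $6/5<2$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the composition to $s<t$. H\"older's inequality in time now gives, for every interval $J$,
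\[
\|T_I^z[A]\one_J\|\le CM^{1/2}\|u\|_{L^3(J;L^r)},
\]
where $C$ depends only on $d$ and $\lambda$.

By \eqref{classical}, we can divide $\R$ into consecutive intervals $J_1,\dots,J_{N_0}$ with $\|T^z_I[A]\one_{J_l}\|\le1/4$, where $N_0$ depends only on $d,\lambda,M$. Expand the $k$-th power using $1=\sum_l\one_{J_l}$. By causality, only monotone sequences of $k$ indices contribute. There are $\binom{N_0+k-1}{k}\le2^{N_0+k}$ of them, and each contributes at most $4^{-k}$. We take $C_2=2^{N_0}$.
\end{proof}

This proves Proposition~\ref{powers}, and completes the proofs of Theorems~\ref{main} and \ref{smooth}.

\section{Complements}\label{s:compl}
\subsection{Reduced density matrices}
\begin{cor}
Assume (H1) or (H2), with $M_*>1$. Let $\eps=1/n$, and let $\varrho_n$ be states on $\Hs_n$ whose Wigner measure $\mu_0$ is carried by the unit sphere. Then, for all $k$ and $t$, the $k$-particle reduced density matrix of $\varrho_n(t)$ converges in trace norm to
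\[
\int\big|(\Phi(t)z)^{\otimes k}\big\rangle\big\langle(\Phi(t)z)^{\otimes k}\big|\,d\mu_0(z).
\]
In particular, propagation of chaos holds for $z^{\otimes n}$, for every normalized $z\in L^2(\R^d)$.
\end{cor}
\begin{proof}
Theorem~\ref{main} and (W1) give convergence against compact operators. The limit has trace $1$, since the flow conserves the norm. For positive operators, this convergence together with convergence of the traces implies convergence in trace norm. The Wigner measure of $(z^{\otimes n})$ is the uniform measure on the circle $\{e^{i\theta}z\}$.
\end{proof}

\subsection{On the assumptions}
\emph{The mass threshold is optimal.} For $\lambda<0$, the pseudoconformal transform of the ground state solution has mass $M_*$ and blows up in finite time \cite{MMRZ}. So there is no global flow on $B_{M_*}$.

\emph{The scattering theorem cannot be avoided.} Theorem~\ref{smooth} under (H2) implies \eqref{classical}. Indeed, the proof of Proposition~\ref{cond} uses the existence of the flow only in its last sentence. Apply it to the states $(z/\|z\|)^{\otimes n}$ with $\eps=\|z\|^2/n$. By gauge invariance and uniqueness, it produces a global weak solution with data $z$. By \eqref{apriori}, the norm $\|G_{12}u\otimes u\|_{L^2(\R)}$ is bounded in terms of $M$. The proof of Proposition~\ref{flow}(i) then gives \eqref{classical}.

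\emph{Some decay of $V$ is necessary.} For $V\equiv1$ we have $a_t(g)=e^{-it\N}a(e^{-it\Delta}g)$. Take coherent states centred at $z+z_\eps$, where $\|z_\eps\|=1$ and $z_\eps\rightharpoonup0$. Their Wigner measure is $\delta_z$. At time $t$ it is the Dirac mass at $e^{-it(\|z\|^2+1)}e^{it\Delta}z$, whereas $\Phi(t)z=e^{-it\|z\|^2}e^{it\Delta}z$.

\emph{What is not covered.} For $|x|^{-\gamma}$ with $\gamma>2$, the free estimate \eqref{pair} fails by scaling and \eqref{hartree} is supercritical in $L^2$; we make no claim there. The operator conditions of \cite{AN15,Rouffort} also admit some potentials outside (H1), for instance ones that oscillate rapidly at infinity instead of decaying. For those we do not remove the energy bound. Our argument gives no rate of convergence.

\appendix
\section{Localization of operator norms}
The following lemma is a variant of the IMS localization formula, and of the operator norm localization property of \cite{CTWY}.

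\begin{lem}\label{loc}
Let $T$ be an operator on a Hilbert space $\mathfrak K$ with $\|T\|\le C$. Let $X=(X_1,\dots,X_\ell)$ be strongly commuting self-adjoint operators such that
\[
\|e^{i\theta\cdot X}Te^{-i\theta\cdot X}-T\|\le\omega(|\theta|),\qquad\lim_{s\to0}\omega(s)=0 .
\]
Let $\phi:\R^\ell\to[0,1]$ be a Borel function equal to $1$ on the unit ball. For all $k\ge1$ and $\eta>0$ there is $\rho$, depending only on $k,\eta,C,\omega,\ell$, such that
\[
\|T^k\|\le\sup_{a\in\R^\ell}\|(P_aTP_a)^k\|+\eta,\qquad P_a=\phi((X-a)/\rho).
\]
\end{lem}
\begin{proof}
Fix a smooth function $\psi$ supported in the unit ball with $\|\psi\|_2=1$. The formula
\[
(Jf)(a)=\rho^{-\ell/2}\psi((X-a)/\rho)f
\]
defines an isometry $J:\mathfrak K\to L^2(\R^\ell;\mathfrak K)$. Let $T$ act pointwise on the latter space. By Plancherel's theorem in $a$,
\[
\|(JT-TJ)f\|^2=\int|\hat\psi(-\theta)|^2\,\big\|[e^{-i\theta\cdot X/\rho},T]f\big\|^2d\theta\le\delta_\rho^2\|f\|^2,
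\]
where $\delta_\rho^2=\int|\hat\psi(-\theta)|^2\min(\omega(|\theta|/\rho),2C)^2d\theta$. This tends to $0$ as $\rho\to\infty$.

Let $P$ act as $P_a$ at the point $a$. Then $PJ=J$, so $JT-(PTP)J=P(JT-TJ)$. A telescoping sum gives $\|JT^k-(PTP)^kJ\|\le kC^{k-1}\delta_\rho$, and the claim follows.
\end{proof}

\end{document}
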